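\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Highly connected graphs in symmetric matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be a finitary matroid on the edges of the countable complete graph that is invariant under all permutations of the vertices and is not free. We show that every sufficiently highly connected finite graph spans, in $\cM$, either a complete graph or a graph that is complete bipartite apart from boundedly many vertices. Consequently, $\cM$ satisfies an analogue of the Lov\'asz--Yemini theorem if and only if one explicit complete bipartite graph has full rank. Moreover, we answer two questions of Garamv\"olgyi: the Lov\'asz--Yemini property does not imply $1$-extendability, and there are only countably many such matroids of dimensionality one.
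\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in combinatorial rigidity is that high connectivity forces a graph to have the largest possible rank in a given matroid. A connected graph spans the graphic matroid of the complete graph on its vertices. Lov\'asz and Yemini \cite{LY} proved that $6$-connected graphs are generically rigid in the plane, and Vill\'anyi \cite{Vil} proved their conjecture that $d(d+1)$-connected graphs are generically rigid in $\RR^d$.

All of these matroids are symmetric, in the sense that the rank of a graph depends only on its isomorphism type. Symmetry alone does not guarantee such a theorem. In the matroids that govern low-rank completion of symmetric and skew-symmetric matrices, large complete bipartite graphs fall short of full rank, however highly connected they are.

This raises the problem of determining which symmetric matroids satisfy a Lov\'asz--Yemini theorem. Garamv\"olgyi \cite{Gar} showed that, for matroids of unbounded rank, these are also the ones that satisfy an analogue of Whitney's reconstruction theorem. He gave a sufficient condition and left open whether it is necessary. We solve the problem by showing that in every symmetric matroid other than the free one, nearly bipartite graphs are the only obstruction.

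\subsection{Main Theorem}

Fix a countably infinite set $\Omega$. Graphs are simple, have their vertices in $\Omega$, and are finite unless stated otherwise. A \emph{symmetric matroid} $\cM$, called a \emph{graph matroid family} in \cite{Gar}, is given by a matroid rank function $r$ on the finite sets of edges of the complete graph on $\Omega$ that is invariant under all permutations of $\Omega$. We apply matroid terminology to a graph through its edge set. A possibly infinite graph $G$ \emph{spans} an edge $f$ if $r(F+f)=r(F)$ for some finite set $F$ of edges of $G$. The \emph{closure} $\cl(G)$ is obtained by adding all such edges to $G$. A finite graph is \emph{rigid} if it has the same rank as the complete graph on its vertex set.

One says that $\cM$ has the \emph{Lov\'asz--Yemini property} if, for some $c$, every $c$-connected graph is rigid. It has the \emph{Whitney property} if, for some $c$, every $c$-connected graph is uniquely determined by its matroid, in the sense of \cite{Gar}. Connectivity always means vertex-connectivity.

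Suppose that $\cM$ has a circuit. Its \emph{dimensionality} is the least $d$ such that some circuit has minimum degree $d+1$. Its \emph{threshold} is the least $t$ such that some circuit of minimum degree $d+1$ has $t+1$ vertices. Thus $t\geq d+1$. The free matroid clearly lacks the Lov\'asz--Yemini property, and symmetric matroids of dimensionality $0$ always have it \cite{Gar}. So the case of interest is $d\geq 1$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\cM$ be a symmetric matroid of dimensionality $d\geq 1$ and threshold $t$, and let $G$ be an $8t^2$-connected graph with vertex set $V$. Then either $G$ is rigid, or there are a partition $V=A\sqcup B$ with $|A|,|B|\geq t^2$ and a set $Z$ of fewer than $t^2$ vertices such that $\cl(G)$ contains every edge between $A$ and $B$, and every other edge of $\cl(G)$ meets $Z$.
\end{thm}

In particular, an $8t^2$-connected graph is rigid unless it can be made bipartite by deleting fewer than $t^2$ vertices. It also follows that the Lov\'asz--Yemini property can be tested on a single graph.

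\begin{cor}\label{cor:LY}
For a symmetric matroid $\cM$ of dimensionality $d\geq 1$ and threshold $t$, the following are equivalent:
\begin{enumerate}
\item $\cM$ has the Lov\'asz--Yemini property;
\item $\cM$ has the Whitney property;
\item some bipartite graph with at least $t$ vertices is rigid;
\item $K_{\mu,\mu}$ is rigid, where $\mu=\binom{t}{2}+1$;
\item every $8t^2$-connected graph is rigid.
\end{enumerate}
\end{cor}

The equivalence of (1) and (2) is \cite[Theorem 1.1]{Gar}. The sufficient condition mentioned above is the following. An \emph{edge split} deletes an edge $xy$ and adds a new vertex joined to $x$, $y$ and $d-1$ further vertices, and $\cM$ is \emph{$1$-extendable} if edge splits preserve independence. By \cite[Theorem 1.3]{Gar}, $1$-extendability implies the Lov\'asz--Yemini property. The converse, which is left open there, fails in every dimension.

\begin{thm}\label{thm:converse}
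For every $d\geq 1$ there is a symmetric matroid of dimensionality $d$, representable over $\RR$, that has the Lov\'asz--Yemini property and is not $1$-extendable.
\end{thm}

Schmidt \cite{Sch} constructed uncountably many symmetric matroids of each dimensionality $d\geq 2$. The case $d=1$ is left open in \cite[Section 2.3]{Gar}, and our method settles it as well.

\begin{thm}\label{thm:countable}
There are only countably many symmetric matroids of dimensionality one.
\end{thm}

\subsection{Relations to existing literature}

Symmetric matroids, or minor variants of them, were introduced under different names by Sim\~oes-Pereira \cite{SP}, by Kalai \cite{Kal85,Kal90}, and by Kir\'aly, Rosen and Theran \cite{KRT}. Besides the rigidity matroids, the Lov\'asz--Yemini property has been established for the $C^1_2$-cofactor matroid \cite{CJT}, for count matroids \cite{GJK}, and for all $1$-extendable symmetric matroids and their unions \cite{Gar}. For a matroid that is not $1$-extendable, the closest result is due to Garamv\"olgyi, Jackson, Jord\'an and Vill\'anyi \cite{GJJV}. The next example shows how it follows from the Main Theorem.

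\begin{ex}\label{ex:hyper}
Kalai's $d$-dimensional hyperconnectivity matroid \cite{Kal85} has dimensionality $d$ and threshold $d+1$. In it, $K_n$ has rank $dn-\binom{d+1}{2}$ and $K_{a,b}$ has rank $d(a+b)-d^2$, for $n,a,b\geq d$. On bipartite graphs it is the matroid of rank-$d$ completion of rectangular matrices, and a bipartite graph is called \emph{$d$-birigid} if it spans the complete bipartite graph on its two vertex classes. By \cite[Theorem 1.3]{GJJV}, there is $k_d=O(d^3)$ such that every $k_d$-connected bipartite graph is $d$-birigid. The Main Theorem gives this with $k_d=8(d+1)^2$, since it shows that every $8(d+1)^2$-connected graph on $n$ vertices has rank at least $dn-d^2$.
\end{ex}

\begin{re}
The bounds on the connectivity and on $|Z|$ in the Main Theorem are optimal up to constant factors. The $d$-dimensional rigidity matroid has threshold $d+1$ and the Lov\'asz--Yemini property, and for $d\geq 2$ it has non-rigid $(d(d+1)-1)$-connected graphs \cite{LY}. In the matroid of Example \ref{ex:hyper}, a large complete bipartite graph remains non-rigid after adding $\binom{d}{2}-1$ disjoint edges inside one class.
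\end{re}

We estimate ranks by listing the vertices in a random order and bounding the expected contribution of each vertex. This technique is due to Vill\'anyi \cite{Vil}. The idea of producing complete bipartite subgraphs of the closure from vertices whose deletion lowers the rank by only $d$ appears in \cite{GJJV}. Both papers rely on extension operations that are verified from the matrices defining their matroids, or assumed as an axiom. We use only symmetry, which we exploit by embedding the given graph in an infinite one.

\subsection{Organisation of this paper}

Section \ref{sec:prelim} collects basic rank estimates and a closure rule that holds in every symmetric matroid of positive dimensionality. In Section \ref{sec:saturated} we embed a finite graph in an infinite \emph{saturated} graph and describe the maximal complete bipartite subgraphs of the latter that have two infinite sides. Section \ref{sec:extensions} contains the construction for Theorem \ref{thm:converse} and the proof of Theorem \ref{thm:countable}. In Section \ref{sec:proof} we show that a highly connected graph has all its vertices in one of these complete bipartite subgraphs (Proposition \ref{prop:onebody}), and deduce the remaining results.

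Along the way we show that the double $1$-extension operation, which is used in \cite{GJJV} for two specific matroids, preserves independence in all symmetric matroids of positive dimensionality; see Proposition \ref{prop:double}.

\section{Preliminaries}\label{sec:prelim}

From now on, $\cM$ is a symmetric matroid with rank function $r$, dimensionality $d\geq 1$ and threshold $t$. We write $K_X$ for the complete graph on a set $X$, and $vX$ for the set of edges from a vertex $v\notin X$ to $X$. We set
\[ \eta:=r(K_t)-dt \qquad\text{and}\qquad \mu:=\binom{t}{2}+1. \]
Since $t\geq d+1$, we have
\begin{equation}\label{eq:eta}
\eta\leq \binom{t}{2}-dt\leq \binom{t}{2}-d(d+1).
\end{equation}

\subsection{Growth of the rank}

Every circuit has minimum degree at least $d+1$. Hence no circuit in a graph contains an edge at a vertex of degree at most $d$, and therefore
\begin{equation}\label{eq:add}
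r(G)\geq r(G-v)+\min\{d,\deg_G(v)\}
\end{equation}
for every graph $G$ and vertex $v$. For the same reason, every edge spanned by a graph has both ends in that graph.

The next lemma goes back to Kalai \cite{Kal90}; in this form it is \cite[Lemma 2.1]{Gar}.

\begin{lem}\label{lem:linear}
For all $n\geq t$ we have $r(K_n)=dn+\eta$.
\end{lem}

\begin{de}
The \emph{excess} of a graph $G$ is $\eps(G):=r(G)-d|V(G)|$.
\end{de}

By \eqref{eq:add}, adding a vertex of degree at least $d$ does not lower the excess. So Lemma \ref{lem:linear} gives $\eps(G)\leq\eta$ whenever $G$ has at least $d$ vertices. A graph with at least $t$ vertices is rigid if and only if its excess equals $\eta$.

\subsection{Complete bipartite graphs}

\begin{lem}\label{lem:pivot}
Every edge of $K_{d+1,\mu}$ is spanned by the other edges.
\end{lem}

\begin{proof}
This graph has $d\mu+\mu$ edges, while by \eqref{eq:eta} its rank is at most $d\mu+d(d+1)+\eta<d\mu+\mu$. So some edge is spanned by the others. The automorphism group is transitive on edges, so the same holds for every edge.
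\end{proof}

\begin{lem}\label{lem:beta}
Let $\beta:=\eps(K_{\mu,\mu})$. Then $\eps(K_{a,b})\leq\beta\leq\eta$ for all $a,b\geq d$, and $\eps(K_{a,b})=\beta$ for all $a,b\geq\mu$.
\end{lem}

\begin{proof}
For $a,b\geq d$, the excess of $K_{a,b}$ is non-decreasing in $a$ and in $b$, and is at most $\eta$. Now let $a,b\geq\mu$, and join a new vertex to $d$ vertices in the class of size $b$. This raises the rank by $d$, and by Lemma \ref{lem:pivot} the resulting graph spans $K_{a+1,b}$. Hence $\eps(K_{a+1,b})=\eps(K_{a,b})$. The same argument applies to the other class.
\end{proof}

\section{Reduction to Saturated Graphs}\label{sec:saturated}

\subsection{Saturation}

\begin{de}
An infinite graph $\Gamma$ is \emph{saturated} if $\cl(\Gamma)=\Gamma$ and every set of $d$ vertices of $\Gamma$ has infinitely many common neighbours.
\end{de}

\begin{lem}\label{lem:saturation}
Let $G$ be a graph with vertex set $V$, where $|V|\geq d$. Then there is a saturated graph $\Gamma\supseteq G$ whose induced subgraph $\Gamma[V]$ equals $\cl(G)$.
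\end{lem}

\begin{proof}
Let $G_0:=G$. Obtain $G_{i+1}$ from $G_i$ by adding, for each set $D$ of $d$ vertices of $G_i$, a new vertex with neighbourhood $D$. The closure $\Gamma$ of $\bigcup_i G_i$ is saturated, and $\Gamma[V]\supseteq\cl(G)$.

Conversely, let $f$ be an edge of $\Gamma[V]$ that is not in $G$. Choose $i$ minimal such that $G_i+f$ contains a circuit through $f$. If $i>0$, then this circuit contains a vertex of $G_i$ outside $G_{i-1}$. That is impossible, because such a vertex has degree $d$ in $G_i+f$. So $i=0$, and $G$ spans $f$.
\end{proof}

\subsection{Aligned sets}

In the rest of this section $\Gamma$ is a saturated graph, and adjacency refers to $\Gamma$.

\begin{de}
A set $X$ of vertices of $\Gamma$ is \emph{aligned} if every finite subset of $X$ has infinitely many common neighbours.
\end{de}

Subsets of aligned sets are aligned, and so are all sets with at most $d$ elements. Symmetry links this notion to the rank function as follows.

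\begin{lem}\label{lem:twin}
Let $H$ be a finite subgraph of $\Gamma$, and let $v$ be a vertex of $H$ with $r(H)=r(H-v)+d$. Then the neighbourhood $X$ of $v$ in $H$ is aligned.
\end{lem}

\begin{proof}
Choose $D\subseteq X$ with $|D|=d$. By \eqref{eq:add}, the graph $(H-v)+vD$ has the same rank as $H$, so it spans $vX$. Let $w$ be one of the infinitely many common neighbours of $D$ outside $H$. Exchanging $v$ and $w$ shows that the subgraph $(H-v)+wD$ of $\Gamma$ spans $wX$. As $\cl(\Gamma)=\Gamma$, the vertex $w$ is a common neighbour of $X$.
\end{proof}

\begin{lem}\label{lem:aligned}
Let $X$ and $X'$ be aligned sets.
\begin{enumerate}
\item A vertex $v$ with at least $d$ neighbours in $X$ is adjacent to every vertex of $X\setminus\{v\}$.
\item If $|X\cap X'|\geq d$, then $X\cup X'$ is aligned.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $D$ consist of $d$ neighbours of $v$ in $X$, and let $x\in X\setminus(D\cup\{v\})$. The set $D\cup\{x\}$ has $\mu-1$ common neighbours other than $v$. So $\Gamma$ contains all edges other than $vx$ of a copy of $K_{d+1,\mu}$ through $vx$. By Lemma \ref{lem:pivot}, it also contains $vx$.

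For (2), take $d$ vertices in $X\cap X'$. By (1), each of their infinitely many common neighbours is adjacent to all vertices of $X\cup X'$ other than itself.
\end{proof}

By part (2), if $X$ is aligned and $|X|\geq d$, then the union of all aligned sets containing $X$ is aligned. So $X$ lies in a unique maximal aligned set, and two distinct maximal aligned sets share fewer than $d$ vertices.

\subsection{Sides}

\begin{de}
A \emph{side} is an infinite maximal aligned set. For a side $S$, we write $S^*$ for the set of vertices that have at least $d$ neighbours in $S$.
\end{de}

By Lemma \ref{lem:aligned}(1), any two distinct vertices $x\in S$ and $y\in S^*$ are adjacent. The sets $S$ and $S^*$ may overlap or coincide.

\begin{lem}\label{lem:sides}
If $S$ is a side, then $S^*$ is a side and $S^{**}=S$. Moreover, every finite aligned set with at least $\mu$ elements lies in a unique side.
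\end{lem}

\begin{proof}
The set $S^*$ is infinite because $\Gamma$ is saturated. It is aligned, because all vertices of $S\setminus F$ are common neighbours of a given finite set $F\subseteq S^*$. Let $T$ be the maximal aligned set containing $S^*$. Every $x\in S$ has infinitely many neighbours in $T$, so it is adjacent to all of $T\setminus\{x\}$. Hence $T\subseteq S^*$, and $S^*$ is a side. Finally, $S\subseteq S^{**}$, and equality follows from the maximality of $S$.

Now let $X$ be a finite aligned set with $|X|\geq\mu$, and let $A$ be the infinite set of its common neighbours. Choose $D\subseteq A$ with $|D|=d$, and let $W\supseteq X$ be the infinite set of common neighbours of $D$. For $w\in W$ and $a\in A\setminus(D\cup\{w\})$, the set $D\cup\{a\}$ has at least $\mu-1$ common neighbours in $X\setminus\{w\}$. So $wa$ is an edge, by Lemma \ref{lem:pivot}. Thus every $w\in W$ is adjacent to all of $A\setminus\{w\}$, and $W$ is aligned. The maximal aligned set containing $X$ contains $W$, and is therefore a side.
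\end{proof}

\begin{lem}\label{lem:matching}
Let $S$ be a side with $S\neq S^*$. A matching in $\Gamma$, each of whose edges lies within $S\setminus S^*$ or within $S^*\setminus S$, has at most $\binom{t}{2}-d$ edges.
\end{lem}

\begin{proof}
Since $|S\cap S^*|<d$, both $S\setminus S^*$ and $S^*\setminus S$ are infinite. Suppose that $f_1,\ldots,f_q$ is such a matching with $q>\binom{t}{2}-d$. Then $q>d^2+\eta$ by \eqref{eq:eta}. Choose finite sets $A\subseteq S\setminus S^*$ and $B\subseteq S^*\setminus S$, each of size at least $d$, that together contain the ends of all $f_i$. Let $H\subseteq\Gamma$ be the complete bipartite graph between $A$ and $B$.

The graph $K_{d,d}$ is independent, so $\eps(H)\geq\eps(K_{d,d})=-d^2$. The excess is still at most $\eta$ after adding all $f_i$. Hence some $f_j$ is spanned by $H':=H+f_1+\cdots+f_{j-1}$. We may assume that $f_j$ lies within $A$.

Let $x,y$ be distinct vertices of $S\setminus(S^*\cup A)$. Exchanging the two ends of $f_j$ with $x$ and $y$ maps $H'$ to a subgraph of $\Gamma$. So $\Gamma$ spans $xy$, and hence contains it. Thus $S\setminus(S^*\cup A)$ is an infinite clique. But then its vertices belong to $S^*$, a contradiction.
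\end{proof}

\section{Extension Operations}\label{sec:extensions}

\subsection{Edge splits}

We add $d+2$ columns to the usual rigidity matrix. Choose points $x_v\in\RR^d$, for $v\in\Omega$, whose coordinates are algebraically independent over $\mathbb{Q}$. Let $Q$ be the $(d+2)$-dimensional space of functions on $\RR^d$ spanned by the affine functions and $x\mapsto|x|^2$. For a graph $G=(V,E)$, consider the linear equations
\begin{equation}\label{eq:system}
(x_u-x_v)\cdot(\phi_u-\phi_v)+p(x_u)+p(x_v)=0 \qquad (uv\in E)
\end{equation}
in the unknowns $\phi\in(\RR^d)^V$ and $p\in Q$. Their rank depends only on the isomorphism type of $G$, and so defines a symmetric matroid $\mathcal{L}_d$.

\begin{prop}\label{prop:example}
The symmetric matroid $\mathcal{L}_d$ has dimensionality $d$ and is not $1$-extendable. For all $m\geq 3^d$, the graph $K_{m,m}$ is rigid in $\mathcal{L}_d$.
\end{prop}

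\begin{proof}
Infinitesimal isometries of $\RR^d$ give solutions of \eqref{eq:system} with $p=0$. Hence, for $n\geq d+1$,
\begin{equation}\label{eq:upper}
r(K_n)\leq dn+d+2-\binom{d+1}{2}.
\end{equation}

Let $m\geq 3^d$, and let $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ be the two classes of $K_{m,m}$. Choose $z_1,\ldots,z_m$ with $\{z_1,\ldots,z_m\}=\{0,1,2\}^d$, and specialise both $x_{a_i}$ and $x_{b_i}$ to $z_i$. This cannot raise the rank. Take a solution of the specialised system, and write $\phi_i$ and $\psi_i$ for its values at $a_i$ and $b_i$. The edges $a_ib_i$ show that $p$ vanishes on $\{0,1,2\}^d$, so $p=0$. The edges $a_ib_j$ and $b_ia_j$ then give
\[ (z_i-z_j)\cdot(\phi_i-\psi_j)=0=(z_i-z_j)\cdot(\psi_i-\phi_j). \]
Subtracting, we find $(z_i-z_j)\cdot(s_i+s_j)=0$, where $s_i:=\phi_i-\psi_i$.

Given $i$ and a coordinate $k$, choose $j,l$ such that $z_i,z_j,z_l$ are three distinct points on a line parallel to the $k$-th axis. The $k$-th coordinates of $s_i,s_j,s_l$ have pairwise sums zero, so they vanish. Thus $\phi_i=\psi_i$ for all $i$, and $(z_i-z_j)\cdot(\phi_i-\phi_j)=0$ for all $i,j$. As the $z_i$ affinely span $\RR^d$, the solution comes from an infinitesimal isometry. So $K_{m,m}$ attains the bound \eqref{eq:upper} for $n=2m$, and it is rigid. In particular $r(K_{2m})=2dm+O(1)$, and $\mathcal{L}_d$ has dimensionality $d$ by Lemma \ref{lem:linear}.

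Next, consider $K_{d+1,m}$ for any $m\geq 1$, and let $a_0,\ldots,a_d$ be its class of size $d+1$. We adapt the classical motion of a bipartite framework on a quadric \cite{BR,Whi}. The points $x_{a_0},\ldots,x_{a_d}$ lie on a sphere, say with centre $o$ and radius $\rho$. Put
\[ p(x):=|x-o|^2-\rho^2,\qquad \phi_{a_i}:=x_{a_i}-o,\qquad \phi_b:=o-x_b \]
for all $i$ and all vertices $b$ of the other class. For the edge $a_ib$, the left-hand side of \eqref{eq:system} equals
\[ \bigl(p(x_{a_i})-p(x_b)\bigr)+p(x_{a_i})+p(x_b)=2p(x_{a_i})=0. \]
For the pair $a_0a_1$ it equals $|x_{a_0}-x_{a_1}|^2\neq 0$. So $K_{d+1,m}$ does not span $a_0a_1$.

The star $K_{d+1,1}$ is independent, and by Lemma \ref{lem:pivot} there is a largest $m$ for which $K_{d+1,m}$ is independent. Then $K_{d+1,m}+a_0a_1$ is independent. An edge split at $a_0a_1$ turns it into the dependent graph $K_{d+1,m+1}$.
\end{proof}

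\subsection{Double $1$-extensions}

We return to an arbitrary $\cM$ of dimensionality $d\geq 1$. For the symmetric completion and hyperconnectivity matroids, the next statement is contained in \cite[Lemma 2.1]{GJJV}.

\begin{prop}\label{prop:double}
Let $G$ be an independent graph with an edge $xy$, and let $X\ni x$ and $Y\ni y$ be sets of $d$ vertices of $G$. For new vertices $u$ and $v$, the graph $(G-xy)+uX+vY+uv$ is independent.
\end{prop}

\begin{proof}
Let $H:=G-xy$. The graph $H+uX+vY$ is independent by \eqref{eq:add}. Suppose that it spans $uv$. Let $\Gamma$ be a saturated graph for $H$ as in Lemma \ref{lem:saturation}. In $\Gamma$, choose a common neighbour $u'$ of $X$ and common neighbours $v_1,\ldots,v_d$ of $Y$, all distinct and outside $H$. By symmetry, $H+u'X+v_iY$ spans $u'v_i$ for each $i$. Therefore
\[ H':=H+u'X+v_1Y+\cdots+v_dY+u'\{v_1,\ldots,v_d\} \]
is a subgraph of $\Gamma$, and $r(H')=r(H'-u')+d$. By Lemma \ref{lem:twin}, the set $X\cup\{v_1,\ldots,v_d\}$ is aligned. The vertex $y$ is adjacent to $v_1,\ldots,v_d$, so by Lemma \ref{lem:aligned}(1) it is adjacent to $x$ in $\Gamma$. Hence $H$ spans $xy$, contrary to the independence of $G$.
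\end{proof}

\subsection{Dimensionality one}

\begin{lem}\label{lem:components}
A circuit of $\cM$ has at most $\eta+\binom{d+1}{2}+1$ connected components.
\end{lem}

\begin{proof}
Let $C$ be a circuit with components $C_1,\ldots,C_k$. Choose disjoint finite sets $X\supseteq V(C)$ and $Y$ with $|X|=|Y|\geq t$. For each $i$, some permutation fixes the vertices of $C_i$ and moves the other components into $Y$. So any edge of $C_i$ is spanned by $K_Y$ together with the other edges of $C_i$. This gives
\[ r(C\cup K_Y)\leq r(K_Y)+|E(C)|-k=r(K_Y)+r(C)+1-k. \]
By \eqref{eq:add}, submodularity and Lemma \ref{lem:linear}, we conclude that
\[ d|Y|-\binom{d+1}{2}\leq r(K_X\cup K_Y)-r(K_X)\leq r(C\cup K_Y)-r(C)\leq d|Y|+\eta+1-k. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:countable}]
It suffices to treat each value of the integer $\eta$ separately. Let $\mathcal{G}$ be the class of graphs with minimum degree at least $2$ whose cycle space has dimension at most $2\eta+3$. When $d=1$, a circuit $C$ satisfies $|E(C)|\leq|V(C)|+\eta+1$, and by Lemma \ref{lem:components} it has at most $\eta+2$ components. So all circuits lie in $\mathcal{G}$, and $\cM$ is determined by which members of $\mathcal{G}$ are independent.

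The members of $\mathcal{G}$ are subdivisions of finitely many multigraphs $T$, with loops allowed. For each such $T$, let $U_T\subseteq\mathbb{Z}_{>0}^{E(T)}$ be the set of vectors of path lengths for which the subdivision of $T$ is simple and independent. For $d=1$, Proposition \ref{prop:double} says that replacing an edge by a path of length $3$ preserves independence. So $U_T$ is closed under adding $2$ to any coordinate. Within each residue class modulo $2$, the set $U_T$ is thus determined by its coordinatewise minimal elements, and by Dickson's lemma there are finitely many of these. Hence $\cM$ is determined by a finite list of integer vectors.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Covering a highly connected graph by two sides}

\begin{prop}\label{prop:onebody}
Let $G$ be an $8t^2$-connected graph with vertex set $V$, and let $\Gamma\supseteq G$ be saturated. Then $V\subseteq S\cup S^*$ for some side $S$ of $\Gamma$.
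\end{prop}

\begin{proof}
Put $c:=8t^2$, and suppose that there is no such side. We will find a finite subgraph of $\Gamma$ that has at least $t$ vertices and excess larger than $\eta$, which is impossible. For $v\in V$, let $N(v)$ be the neighbourhood of $v$ in $G$. Note that $|N(v)|\geq c\geq\mu$.

\smallskip
\emph{Step 1: inner and outer vertices.}
If $N(v)$ is aligned, then by Lemma \ref{lem:sides} it lies in a unique side $S_v$, and $v\in S_v^*$. Let $\cS$ be the finite set of all sides $S_v$ and $S_v^*$ that arise in this way. A \emph{body} is a set $P=\{S,S^*\}$ with $S\in\cS$; it has one or two elements.

Call $v\in V$ \emph{inner} if $N(v)$ is aligned and $S_v^*$ is the only member of $\cS$ that contains $v$. Call the remaining vertices of $V$ \emph{outer}, and let $O$ be the set of these. For every $v\in O$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $v$ lies in two distinct members of $\cS$;
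\item[(b)] $N(v)$ is not aligned.
\end{enumerate}

Let $P=\{S,S^*\}$ be a body, and let $V_P:=V\cap(S\cup S^*)$. This set contains some $N(u)$, so $|V_P|\geq c$, and by assumption $V_P\neq V$. If $v\in V_P$ is inner, then $S_v^*\in P$, and hence $N(v)\subseteq V_P$. So either $V_P\subseteq O$, or $V_P\cap O$ separates an inner vertex from $V\setminus V_P$ in $G$. In both cases $|V_P\cap O|\geq c$. We may therefore fix a side $T_P\in P$ with
\[ |T_P\cap O|\geq c/2. \]
It also follows that $|O|\geq c$, since $O=V$ if there are no bodies.

\smallskip
\emph{Step 2: a random list of vertices.}
Sides are infinite, and distinct sides have finite intersection. So for each $S\in\cS$ we can choose $d$ vertices of $S\setminus V$ that lie in no other member of $\cS$. Let $I(S)$ consist of these $d$ vertices and the inner vertices in $S$. The sets $I(S)$ are pairwise disjoint and disjoint from $O$. Let $U\supseteq V$ be the union of $O$ and all $I(S)$.

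List the vertices of $O$ in a uniformly random order, and extend this to a list of $U$ as follows. For each body $P$, immediately after the $d$-th vertex of $T_P\cap O$, insert the vertices of $I(T_P^*)$, followed by those of $I(T_P)$ if $T_P\neq T_P^*$. We say that $P$ \emph{opens} at this moment. Bodies that open at the same moment are treated in a fixed order.

Each inserted vertex has at least $d$ neighbours in $\Gamma$ earlier in the list. For a vertex of $I(T_P^*)$, take the first $d$ vertices of $T_P\cap O$. For a vertex of $I(T_P)$ with $T_P\neq T_P^*$, take $d$ vertices of $I(T_P^*)$.

For $v\in U$, let $Y_v$ be the set of vertices that precede $v$, and define
\[ g(v):=r(\Gamma[Y_v\cup\{v\}])-r(\Gamma[Y_v])-d. \]
We always have $g(v)\geq-d$. By \eqref{eq:add}, we have $g(v)\geq 0$ if $v$ has at least $d$ neighbours in $Y_v$. By Lemma \ref{lem:twin}, we have $g(v)\geq 1$ if these neighbours include a set that is not aligned. In particular, $g$ is non-negative on the inserted vertices, so
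\begin{equation}\label{eq:sum}
\sum_{v\in O}g(v)\leq\sum_{v\in U}g(v)=\eps(\Gamma[U])\leq\eta.
\end{equation}

\smallskip
\emph{Step 3: the contribution of an outer vertex.}
Fix $v\in O$. We claim that
\begin{equation}\label{eq:gain}
\EE\,g(v)\geq\frac12-\frac{4d^2+2d}{c}.
\end{equation}
A body $P$ fails to open before $v$ exactly when $v$ is among the first $d$ vertices of $(T_P\cap O)\cup\{v\}$. Hence
\begin{equation}\label{eq:open}
\Pr(P\text{ does not open before }v)\leq 2d/c.
\end{equation}

Suppose first that (a) holds, say $v\in S\cap T$ for distinct $S,T\in\cS$. With probability at least $1-4d/c$, the bodies of $S$ and of $T$ both open before $v$. In that case $I(S^*)\cup I(T^*)$ consists of neighbours of $v$ in $Y_v$. This set is not aligned, since it shares at least $d$ vertices with each of the distinct maximal aligned sets $S^*$ and $T^*$. Therefore $\EE\,g(v)\geq 1-4d(d+1)/c$, which implies \eqref{eq:gain} because $c\geq 4d$.

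Now suppose that (b) holds. Let $\mathcal{E}$ be the event that $|N(v)\cap Y_v|\geq d$. If $N(v)$ contains at least $c/2$ outer vertices, then $\mathcal{E}$ fails with probability at most $2d/c$. Otherwise $N(v)$ contains more than $c/2\geq 2d$ inner vertices, and $\mathcal{E}$ can fail only if at least half of them come after $v$. By \eqref{eq:open} and Markov's inequality, this has probability at most $4d/c$. In either case,
\[ \Pr(\mathcal{E})\geq 1-4d/c. \]

Reveal the outer vertices one at a time, each together with the insertions that it triggers. Stop as soon as the list contains $v$ or contains $d$ vertices of $N(v)$. The event $\mathcal{E}$ occurs precisely when we stop before $v$ is revealed. Condition on a revealed initial segment for which this happens. The unrevealed outer vertices are then still in uniformly random order. Choose a set $D$ of $d$ vertices of $N(v)$ that are already listed. By (b), some $w\in N(v)$ lies outside the maximal aligned set containing $D$. The set $D\cup\{w\}$ is not aligned, so $g(v)\geq 1$ whenever $w$ precedes $v$.

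The conditional probability that $w$ precedes $v$ is at least $1/2$. This is clear if $w$ is already listed or is outer. Otherwise $w$ is inner and its body $P$ has not yet opened. Then $(T_P\cap O)\cup\{v\}$ has at least $c/2-d\geq 2d$ unrevealed vertices, and $P$ opens before $v$ unless $v$ is among the first $d$ of them.

Since $g(v)\geq 0$ on $\mathcal{E}$, we obtain
\[ \EE\,g(v)\geq\frac12\Bigl(1-\frac{4d}{c}\Bigr)-d\cdot\frac{4d}{c}, \]
which is \eqref{eq:gain}.

\smallskip
\emph{Step 4: the contradiction.}
The right-hand side of \eqref{eq:gain} is positive, and $|O|\geq c$. Taking expectations in \eqref{eq:sum} and using $t-d\geq 1$, we find
\[ \eta\geq\frac{c}{2}-4d^2-2d=4(t-d)(t+d)-2d>t(t-d). \]
On the other hand, \eqref{eq:eta} gives $\eta\leq\binom{t}{2}-dt<t(t-d)$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of the Main Theorem]
Let $\Gamma\supseteq G$ be saturated with $\Gamma[V]=\cl(G)$, as in Lemma \ref{lem:saturation}. By Proposition \ref{prop:onebody}, there is a side $S$ with $V\subseteq S\cup S^*$. If $S=S^*$, then $\Gamma[V]$ is complete, and $G$ is rigid.

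Assume that $S\neq S^*$, so that $|S\cap S^*|<d$. Put $A:=V\cap S$ and $B:=V\setminus S\subseteq S^*$. Then $\cl(G)$ contains all edges between $A$ and $B$. A vertex of $V\setminus S^*$ has fewer than $d$ neighbours in $S$, so it has more than $8t^2-d$ neighbours in $B$. Likewise, a vertex of $B$ has more than $8t^2-d$ neighbours in $V\setminus S^*\subseteq A$. At least one of the sets $V\setminus S^*$ and $B$ is non-empty. Hence both have at least $t^2$ elements.

Among the edges of $\cl(G)$ that lie within $S\setminus S^*$ or within $S^*\setminus S$, choose a maximal matching. Let $Z$ consist of its vertices together with $V\cap S\cap S^*$. Every edge of $\cl(G)$ within $A$ or within $B$ meets $Z$. By Lemma \ref{lem:matching},
\[ |Z|\leq 2\left(\binom{t}{2}-d\right)+d-1<t^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LY}]
Statements (1) and (2) are equivalent by \cite[Theorem 1.1]{Gar}, which asserts this for every symmetric matroid in which the ranks $r(K_n)$ are unbounded. Clearly (5) implies (1), and (1) implies (3) because $K_{m,m}$ is $m$-connected.

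Assume (3), and let $H$ be a rigid bipartite graph with at least $t\geq d+1$ vertices. If $H$ had a vertex of degree less than $d$, then adding an edge at that vertex would raise the rank. So both classes of $H$ have at least $d$ vertices. By Lemma \ref{lem:beta}, we have $\eta=\eps(H)\leq\beta\leq\eta$, which gives (4).

Assume (4), so that $\beta=\eta$. By Lemma \ref{lem:beta}, the graph $K_{a,b}$ is rigid for all $a,b\geq\mu$. Since $t^2\geq\mu$, the Main Theorem shows that every $8t^2$-connected graph is rigid or spans such a graph on its vertex set. This proves (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Proposition \ref{prop:example}, the matroid $\mathcal{L}_d$ has dimensionality $d$, is not $1$-extendable, and has arbitrarily large rigid bipartite graphs. By Corollary \ref{cor:LY}, it has the Lov\'asz--Yemini property.
\end{proof}

\end{document}
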